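\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\title[Sharp bounds for fractal measures on convex curves]{Sharp energy and Fourier decay bounds for fractal measures on convex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80 (primary), 42B10 (secondary)}
\keywords{Riesz energy, Fourier decay, incidences, entropy}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\En}{\textup{I}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
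\newtheorem{definition}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\begin{document}

\begin{abstract}
Let $\sigma$ be an $s$-Frostman measure on a $C^2$ graph with positive curvature, and let $\mu$ be a measure on the unit disc with finite $t$-energy. We prove that $\mu\ast\sigma$ has finite $\omega$-energy whenever $\omega<\max\{t,\min\{s+t,\frac{3s+t}{2},s+1\}\}$. This is optimal for the parabola and confirms the exponent conjectured by Yi. The same method gives the sharp bound
\[\|\hat\sigma\|_{L^p(B(R))}^p\lesssim R^{2-\min\{ps/2,\,3s,\,s+1\}+\epsilon}\]
for all $s\in(0,1]$ and $p\geq2$. The case $p=6$ was conjectured by Orponen.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\psi\in C^2(\R)$ with $\psi''>0$. Write $G(\xi)=(\xi,\psi(\xi))$ and $\Gamma=G([-1,1])$. For $\omega\in(0,2)$, the Riesz energy of a finite Borel measure $\mu$ on $\R^2$ is
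\begin{equation}\label{riesz}
\En_\omega(\mu):=\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^\omega}=c_\omega\int|\hat\mu(z)|^2|z|^{\omega-2}\,dz.
\end{equation}
A measure $\sigma$ is \emph{$(s,C)$-Frostman} if every ball of radius $r$ has $\sigma$-measure at most $Cr^s$. Yi \cite{Yi} asked the following.

\begin{question}
Let $s\in[0,1]$ and $t\in(0,2)$. Let $\ff_\psi(s,t)$ be the supremum of those $\omega\in(0,2)$ for which $\En_\omega(\mu\ast\sigma)$ is bounded uniformly over all $(s,1)$-Frostman measures $\sigma$ on $\Gamma$ and all measures $\mu$ on $B(1)$ with $\En_t(\mu)\leq1$. What is $\ff(s,t):=\inf_\psi\ff_\psi(s,t)$?
\end{question}

The dependence on $\psi$ is left implicit in \cite{Yi}, where the lower bounds hold for all $\psi$ and one of the examples uses the parabola. Proposition \ref{random} below shows that the dependence is real. Outside the range
\begin{equation}\label{range}
s<t<\min\{3s,2-s\},
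\end{equation}
the question is answered by \cite[Theorem 1.4]{Yi}. Inside it, Yi conjectured the value $(3s+t)/2$. We prove this conjecture, which completes the answer.

\begin{thm}\label{main}
For all $s\in[0,1]$ and $t\in(0,2)$,
\[\ff(s,t)=\max\Big\{t,\ \min\Big\{s+t,\ \frac{3s+t}{2},\ s+1\Big\}\Big\},\]
and the infimum is attained by $\psi(\xi)=\xi^2$. Moreover, let $0<s<t\leq2-s$, let $\mu$ be a measure on $B(1)$, and let $\sigma$ be $(s,C_\sigma)$-Frostman on $\Gamma$. Then
\begin{equation}\label{mainineq}
\En_\omega(\mu\ast\sigma)\lesssim_{\psi,s,t,\omega}C_\sigma^2\,\En_t(\mu),\qquad0<\omega<\tfrac{3s+t}{2}.
\end{equation}
\end{thm}

In the range \eqref{range}, the results of \cite{Yi} give $\ff(s,t)\geq\max\{t,2s,2s+t-1\}$. The Furstenberg set theorem \cite{OS,RW} gives the exponent $(3s+t)/2$ for the size of the \emph{support} of $\mu\ast\sigma$, see \cite{OPP} for the parabola and \cite{OPY} for $C^3$ curves. The energy bound in the special case $\mu=\sigma\ast\sigma$ is due to Demeter and O'Regan \cite{DO} for the parabola, and to O'Regan, Wu and Yi \cite{OWY} for $C^3$ curves. Both proofs use two-ends Furstenberg inequalities, see \cite{WW}.

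\subsection{Examples}
The first example gives the upper bound in the range \eqref{range}. After it, only \eqref{mainineq} remains to be proved.

\begin{ex}\label{lattice}
Let $\psi(\xi)=\xi^2$ and $s<t<\tau<\min\{3s,2-s\}$. For small $\delta$, choose integers $n\sim\delta^{-(\tau-s)/2}$ and $q\sim\delta^{-(3s-\tau)/2}$, and put $N=nq\sim\delta^{-s}$. Let
\[\Lambda=\tfrac1n\Z\times\tfrac1{nN}\Z,\qquad P=\Lambda\cap[0,\tfrac12]^2,\qquad S=\{G(j/N):0\leq j<N\}.\]
Let $\mu$ be normalised area on the $\delta$-neighbourhood of $P$, and let $\sigma$ be normalised length on the $\delta$-neighbourhood of $S$ in $\Gamma$.

For $a\in[0,1]$, normalised length on the $\delta$-neighbourhood of $\delta^a\Z\cap[0,1]$ is $(a,O(1))$-Frostman. Since $nN\sim\delta^{-(s+\tau)/2}\leq\delta^{-1}$, it follows that $\mu$ is $(\tau,O(1))$-Frostman and $\sigma$ is $(s,O(1))$-Frostman. In particular $\En_t(\mu)\lesssim1$.

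If $j\equiv j'\pmod q$, then $G(j/N)-G(j'/N)\in\Lambda$. Hence $|P+S|\lesssim q|P|\sim\delta^{-(3s+\tau)/2}$. By Cauchy--Schwarz, $\En_\omega(\mu\ast\sigma)\gtrsim\delta^{-\omega}/|P+S|$. Letting $\delta\to0$ and then $\tau\to t$ gives $\ff_\psi(s,t)\leq(3s+t)/2$.
\end{ex}

Such examples do not exist on every curve.

\begin{proposition}\label{random}
For each $s\in(0,\frac1{10}]$ there is $\psi\in C^2(\R)$ with $\psi''\geq1$ and $\ff_\psi(s,3s)>3s=\ff(s,3s)$.
\end{proposition}

We do not determine $\ff_\psi$ for other individual curves, such as circular arcs.

\subsection{Application}
The tools developed for Theorem \ref{main} also give the optimal $L^p$-decay of $\hat\sigma$.

\begin{thm}\label{main2}
Let $s\in(0,1]$ and $p\in[2,\infty)$, and let $\sigma$ be $(s,1)$-Frostman on $\Gamma$. Then for all $\epsilon>0$ and $R\geq1$,
\[\|\hat\sigma\|_{L^p(B(R))}^p\lesssim_{\psi,s,p,\epsilon}R^{2-\min\{ps/2,\,3s,\,s+1\}+\epsilon}.\]
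In particular, $\|\hat\sigma\|_{L^6(B(R))}^6\lesssim R^{2-\min\{3s,s+1\}+\epsilon}$.
\end{thm}

The exponent is sharp for the parabola, as in \cite[Example 1.8]{Orp}. Indeed, define $\sigma$ as in Example \ref{lattice}, with $\delta=1/R$ and $N\sim R^s$. Then $\|\hat\sigma\|_{L^2(B(R))}^2\gtrsim R^{2-s}$, and H\"older's inequality gives the term $ps/2$. Each convolution power of $\sigma$ lives on $O(R^{\min\{3s,s+1\}})$ squares of side $1/R$, which gives the other two terms.

The $L^6$ estimate was conjectured by Orponen \cite{Orp}, see also \cite{DO2}. It was known for $s\geq2/3$ \cite{OPP,Yi}. For $s<2/3$, following \cite{Orp,DD,DW}, the best exponent was $2-5s/2$, for $C^3$ curves \cite{DO,OWY}. In \cite{OPP,OPY} the exponent $2-\min\{3s,s+1\}+\epsilon$ was reached with a large $p$ depending on $\epsilon$. Cushman, Demeter and Wu \cite{CDW} recently proved the analogue of the conjecture for exact additive relations in finite sets. Triple sums of fractal subsets of the parabola are also studied in \cite{OS2}.

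\subsection{Proof ideas}
In both proofs, a sequence of counterexamples produces a sequence of random point--curve incidences. Their entropies at all scales converge to Lipschitz functions, and we show that these functions satisfy incompatible inequalities. This language is close to that of Cohen, Pohoata and Zakharov \cite{CPZ}. The one deep input is the Furstenberg estimate for straight lines. We apply it only over short ranges of scales, where $C^2$ curves can be straightened.

For Theorem \ref{main}, we pass to long ranges of scales with the high-low method of \cite{GSW} and a version of Ren and Wang's decomposition into regular and semi-well-spaced scales \cite{RW}. This needs a two-ends condition. We obtain it from the convolution structure, by Cauchy--Schwarz on the Fourier side.

For Theorem \ref{main2}, we start at a point where $|\hat\sigma|$ is large and run a random walk through longer and longer wave packets. The walk respects $L^2$-mass, an idea which also appears in Aaronson's work on hidden variables \cite{Aar}. We show that the total mass of the visited packets can decrease only if the concentration of mass in rectangles increases at a matching rate. The Frostman condition limits this concentration. The rectangles are analogues of the wave envelopes of \cite{GWZ}.

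\subsection{Outline of the paper}
Section \ref{sec2} reduces Theorem \ref{main} to a discrete estimate and develops the entropy inequalities. Theorems \ref{main} and \ref{main2} are proved in Sections \ref{sec3} and \ref{sec4}, which are independent of each other. Proposition \ref{random} is proved in Appendix \ref{app}.

\section{Preliminary}\label{sec2}

\subsection{Notations and definitions}
Implicit constants may depend on $\psi$ and on the fixed exponents. We use the convention $\hat\mu(z)=\int e^{-iz\cdot x}d\mu(x)$.

A finite $\delta$-separated set $P\subset\R^2$ is a \emph{Katz--Tao $(\delta,s,C)$-set} if $|P\cap B(x,r)|\leq C(r/\delta)^s$ for all $x$ and all $r\geq\delta$. It is a \emph{$(\delta,s,C)$-set} if instead $|P\cap B(x,r)|\leq Cr^s|P|$. We identify a line with its slope and intercept.

The following is the discretised Furstenberg estimate of Ren and Wang \cite[Theorem 4.1]{RW}, which builds on work of Orponen and Shmerkin \cite{OS}.

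\begin{thm}\label{RW}
Let $\theta\in(0,1]$, $d\in(0,2]$, $C\geq1$ and $\epsilon>0$. There is $\eta>0$ such that the following holds for small $\Delta$. Let $\mathcal P\subset B(C)$ be a non-empty $(\Delta,d,\Delta^{-\eta})$-set of points, and let $\mathcal L\subset B(C)$ be a $\Delta$-separated set of lines. Suppose that each point of $\mathcal P$ is within $C\Delta$ of all the lines in some $(\Delta,\theta,\Delta^{-\eta})$-subset of $\mathcal L$ with at least $N$ elements. Then
\[|\mathcal L|\geq N\Delta^{-\min\{d,(d+\theta)/2,1\}+\epsilon}.\]
\end{thm}

\subsection{Reduction to a discrete estimate}
For $\delta\in2^{-\N}$, let
\[\Gamma_\delta=\{(\xi,\delta\lfloor\psi(\xi)/\delta\rfloor):\xi\in\delta\Z\cap[-1,1]\}.\]
Convolutions and norms on $\delta\Z^2$ refer to counting measure.

\begin{thm}\label{discrete}
Let $0<s<t\leq2-s$ and $A,B\geq1$. Let $P\subset\delta\Z^2\cap B(3)$ be a Katz--Tao $(\delta,t,A)$-set, and let $S\subset\Gamma_\delta$ be a Katz--Tao $(\delta,s,B)$-set. Then for every $\epsilon>0$,
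\[\|\one_P\ast\one_S\|_2^2\lesssim_\epsilon\delta^{-(s+t)/2-\epsilon}AB|P|.\]
\end{thm}

\begin{proof}[Proof of \eqref{mainineq}, assuming Theorem \ref{discrete}]
By homogeneity, let $\En_t(\mu)=C_\sigma=1$. Both measures then have mass $O(1)$. Moving mass by $O(\delta)$, we obtain measures $\mu'$ on $\delta\Z^2$ and $\sigma'$ on $\Gamma_\delta$. The potential $V(x)=\sum_{x'}\mu'(x')(\delta+|x-x'|)^{-t}$ satisfies $\sum_x\mu'(x)V(x)\lesssim1$.

Atoms lighter than $\delta^{10}$ contribute $O(\delta^8)$ to $\|\mu'\ast\sigma'\|_2$. Split the others into $O(\log^2(1/\delta))$ sets $P$ on which $\mu'\sim a$ and $V\sim v$, and $O(\log(1/\delta))$ sets $S$ on which $\sigma'\sim b$. Then $av|P|\lesssim1$ and $b\lesssim\delta^s$, and the Katz--Tao conditions hold with $A\sim v\delta^t/a$ and $B\sim\delta^s/b$. Thus
\[a^2b^2\|\one_P\ast\one_S\|_2^2\lesssim b\,\delta^{(s+t)/2-\epsilon}\,av|P|\lesssim\delta^{(3s+t)/2-\epsilon}.\]
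Summing over the pieces,
\[\int_{B(1/\delta)}|\hat\mu\hat\sigma|^2\lesssim\delta^{-2}\|\mu'\ast\sigma'\|_2^2\lesssim\delta^{(3s+t)/2-2-2\epsilon}.\]
Now sum over dyadic $\delta$ in \eqref{riesz}.
\end{proof}

\subsection{Entropy of incidences}
Let $\phi(x_1,y_1)$ be either $\psi(y_1-x_1)$ or $x_1y_1$. In both cases $|\partial_1\partial_2\phi|\sim1$ on bounded sets. An \emph{incidence} is a pair $(x,y)$, in a fixed bounded subset of $\R^2\times\R^2$, such that
\[y_2=x_2+\phi(x_1,y_1).\]
We think of $x$ as a curve and of $y$ as a point on it.

Consider a sequence of scales $\delta\to0$ and, for each scale, a random incidence defined on a finite probability space. The symbol $o(1)$ refers to this sequence. Put $[a]_u=\delta^u\lfloor\delta^{-u}a\rfloor$. For $u,w\in[0,1]$, define
\[X_u=[x_1]_u,\qquad Y_w=[y_1]_w,\qquad Z_{u,w}=\big(X_u,\ Y_w,\ [x_2+\phi(x_1,Y_w)]_{u+w}\big),\]
the last only when $u+w\leq1$. A \emph{label} is a finite tuple of such variables.

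We say that a variable $V$ \emph{determines} $W$ if each value of $V$ is compatible with at most $\delta^{-o(1)}$ values of $W$. Two variables are \emph{equivalent} if each determines the other. For instance, $Z_{u,0}$ is equivalent to the $\delta^u$-square containing $x$, and $Z_{0,w}$ to the $\delta^w$-square containing $y$.

\begin{lemma}\label{geom}
Given the values of $Z_{u',w'}$, $X_u$ and $Y_w$, there are $O(1+\delta^{u'+w'-u-w})$ possible values of $Z_{u,w}$. In particular, $(Z_{u',w'},X_u,Y_w)$ determines $Z_{u,w}$ if $u+w\leq u'+w'$.
\end{lemma}
\begin{proof}
If the incidences $(x,y)$ and $(x',y')$ share $X_u$ and $Y_w$, then the last entries of their variables $Z_{u,w}$ differ by $y_2'-x_2-\phi(x_1,y_1')+O(\delta^{u+w})$. The main term does not depend on $(u,w)$. So it is $O(\delta^{u'+w'})$ if the incidences also share $Z_{u',w'}$.
\end{proof}

\begin{definition}
The sequence is \emph{regular} if for every label $V$ there is a number $H(V)$ such that $V$ takes at most $\delta^{-H(V)-o(1)}$ values, each with probability at most $\delta^{H(V)-o(1)}$.
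\end{definition}

\begin{lemma}\label{regular}
Every sequence becomes regular after passing to a subsequence and conditioning on events of probability $\delta^{o(1)}$.
\end{lemma}
\begin{proof}
A label $V$ takes $O(\delta^{-3})$ values. Discard those of probability below $\delta^4$, sort the others by the dyadic size of their probability, and condition on the most likely class. Along a subsequence, $V$ then has the required property. This property survives further conditioning on events of probability $\delta^{o(1)}$. A diagonal argument therefore handles all labels with rational parameters. By Lemma \ref{geom}, a label whose parameters are changed by at most $\eta$ is known up to $O(\delta^{-O(\eta)})$ choices. So the remaining labels follow by approximation.
\end{proof}

From now on the sequence is regular. Then $H(V)$ is the limit of the Shannon entropy of $V$ divided by $\log(1/\delta)$, and it is Lipschitz in the parameters of $V$. The quantities
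\[H(V\mid W)=H(V,W)-H(W),\qquad H(V:W\mid U)=H(V\mid U)-H(V\mid W,U)\]
obey the usual rules for conditional entropy and mutual information.

Given finitely many labels, we may also \emph{trim} the sequence. This means repeatedly deleting any value of one of these labels $V$ that has probability below $\delta^{H(V)+\eta}$, where $\eta\to0$ slowly enough. The total probability removed is $o(1)$, and every remaining value of $V$ has probability $\delta^{H(V)+o(1)}$. We always trim with respect to all tuples of the finitely many variables in use. Each value of $W$ is then compatible with $\delta^{-H(V\mid W)+o(1)}$ values of $V$, which are equally likely up to factors $\delta^{o(1)}$.

For $u+w+m\leq1$, define
\begin{gather*}
\alpha(u,w;m)=H(X_{u+m}\mid Z_{u,w+m}),\qquad\beta(u,w;m)=H(Y_{w+m}\mid Z_{u+m,w}),\\
\pi(u,w;m)=H(Z_{u+m,w}:Z_{u,w+m}\mid Z_{u,w}).
\end{gather*}
Here $\alpha$ counts curves through a point and $\beta$ counts points on a curve. By Lemma \ref{geom},
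\begin{equation}\label{counts}
H(Z_{u+m,w}\mid Z_{u,w})=\pi+\alpha,\qquad H(Z_{u,w+m}\mid Z_{u,w})=\pi+\beta.
\end{equation}
For $0\leq r\leq m$ we have
\begin{equation}\label{super}
\pi(u,w;m)\geq\pi(u,w;r)+\max\{\pi(u+r,w;m-r),\ \pi(u,w+r;m-r)\}.
\end{equation}
Indeed, by the chain rule the left side equals
\[H(Z_{u+r,w}:Z_{u,w+m}\mid Z_{u,w})+H(Z_{u+m,w}:Z_{u,w+m}\mid Z_{u+r,w}).\]
The variable $Z_{u,w+m}$ determines $Z_{u,w+r}$, and together with $Z_{u+r,w}$ it determines $Z_{u+r,w+m-r}$. This gives the first bound, and the second is symmetric.

Next, put
\[g(u)=H(X_u\mid Z_{0,1}),\qquad h(w)=H(Y_w\mid Z_{1,0}).\]
Both $(Z_{0,1},X_u)$ and $(Z_{1,0},Y_w)$ determine $Z_{u,w}$. Hence, for $u\leq u'\leq u''$ and $w\leq w'$,
\begin{equation}\label{gh}
H(X_{u''}\mid Z_{u,w},X_{u'})\geq g(u'')-g(u'),\qquad H(Y_{w'}\mid Z_{u,w})\geq h(w')-h(w).
\end{equation}

Finally we describe a rescaling. Fix a value $(X,Y,c)$ of $Z_{u,w}$, and set
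\[\tilde x=\Big(\frac{x_1-X}{\delta^u},\frac{x_2+\phi(x_1,Y)-c}{\delta^{u+w}}\Big),\qquad
\tilde y=\Big(\frac{y_1-Y}{\delta^w},\frac{y_2-\phi(X,y_1)+\phi(X,Y)-c}{\delta^{u+w}}\Big).\]
These points are bounded and satisfy $\tilde y_2=\tilde x_2+\tilde\phi(\tilde x_1,\tilde y_1)$, where
\[\tilde\phi(\tilde x_1,\tilde y_1)=\delta^{-u-w}\big(\phi(x_1,y_1)-\phi(x_1,Y)-\phi(X,y_1)+\phi(X,Y)\big).\]
The function $\tilde\phi$ is $O(1)$-Lipschitz on bounded sets, and $|\partial_1\partial_2\tilde\phi|\sim1$. Given $Z_{u,w}$, the variables $Z_{u+r,w}$ and $Z_{u,w+r}$ locate $\tilde x$ and $\tilde y$, respectively, within $O(\delta^r)$. Conversely, these locations leave $O(1)$ choices for the two variables.

\subsection{Three incidence estimates}
In this subsection $u$ and $w$ are fixed, and we write $\alpha(m)$, $\beta(m)$ and $\pi(m)$. The first lemma is the classical two-ends argument.

\begin{lemma}\label{twoends}
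If $H(Y_{w+r}\mid Z_{u+m,w})>0$ for all small $r>0$, then $\pi(m)\geq\alpha(m)$.
\end{lemma}
\begin{proof}
Fix a small $r$, trim, and condition on a value of $Z_{u,w}$. Sample two incidences independently given $L=Z_{u+m,w}$, and let $W,W'$ be their values of $Z_{u,w+m}$. By hypothesis, $|\tilde y_1-\tilde y_1'|\geq\delta^r$ with probability $1-o(1)$. On this event the equation
\[\tilde y_2-\tilde y_2'=\tilde\phi(\tilde x_1,\tilde y_1)-\tilde\phi(\tilde x_1,\tilde y_1')+O(\delta^m)\]
confines $\tilde x_1$ to an interval of length $O(\delta^{m-r})$. So $(W,W')$ leaves $O(\delta^{-r})$ choices for $L$. Comparing the entropies of $(L,W,W')$ and $(W,W')$ gives $(\pi+\alpha)+2\beta\leq2(\pi+\beta)+r$. Let $r\to0$.
\end{proof}

The second lemma is a high-low inequality. Its analytic input is the smoothing estimate used in \cite[Section 3]{Yi}.

\begin{lemma}\label{highlow}
Let $\phi(x_1,y_1)=\psi(y_1-x_1)$. If $\alpha(r)+\beta(r)>r$ for all $r\in(0,m)$, then $\pi(m)\geq m$.
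\end{lemma}
\begin{proof}
By van der Corput's lemma, convolution with $\one_{[-C,C]}e^{i\lambda\psi}$ has norm $O(|\lambda|^{-1/2})$ on $L^2(\R)$. Apply this with $\lambda\delta^{-u-w}$ in place of $\lambda$, rescale, and remove unimodular factors. This shows that the kernel $e^{i\lambda\tilde\phi}$, on a bounded square, also has operator norm $O(|\lambda|^{-1/2})$. Put $F(\tilde x,\tilde y)=\tilde y_2-\tilde x_2-\tilde\phi(\tilde x_1,\tilde y_1)$. Plancherel's theorem in the second coordinate now gives, for $f_1,f_2$ supported in a fixed ball,
\begin{equation}\label{fio}
\Big|\iint k(F(\tilde x,\tilde y))f_1(\tilde x)f_2(\tilde y)\,d\tilde x\,d\tilde y\Big|\lesssim\sup_\lambda\frac{|\hat k(\lambda)|}{|\lambda|^{1/2}}\,\|f_1\|_2\|f_2\|_2.
\end{equation}

Fix $m'\in(0,m]$ and a small $\eta$ with $m'/\eta\in\N$. Trim, and condition on a value of $Z_{u,w}$. Let $\mu$ and $\nu$ be the laws of $\tilde x$ and $\tilde y$. For a large constant $C$, put
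\[\mathcal I(r)=\delta^{-r}(\mu\times\nu)\{|F|\leq C\delta^r\},\qquad E(r)=r-\pi(r).\]
At scale $m'$ there are $\delta^{-\pi-\alpha-\beta+o(1)}$ compatible pairs of values of $Z_{u+m',w}$ and $Z_{u,w+m'}$. For each pair, the product of the two probabilities is $\delta^{2\pi+\alpha+\beta+o(1)}$. Hence $\mathcal I(m')\geq\delta^{-E(m')+o(1)}$.

For $r\in\{\eta,2\eta,\dots,m'\}$, let $f_1,f_2$ be mollifications of $\mu,\nu$ at scale $\delta^r$. By \eqref{counts},
\[\|f_1\|_2\|f_2\|_2\leq\delta^{-2r+\pi(r)+(\alpha(r)+\beta(r))/2-o(1)}.\]
Let $k$ be the uniform probability density on $[-C'\delta^r,C'\delta^r]$, with $C'\gg C$, minus the one on $[-\delta^{r-\eta},\delta^{r-\eta}]$. Then $|\hat k(\lambda)|\lesssim\min\{1,\delta^{r-\eta}|\lambda|\}$. Since $F$ is Lipschitz, \eqref{fio} gives
\[\mathcal I(r)\lesssim\mathcal I(r-\eta)+\delta^{(r-\eta)/2}\|f_1\|_2\|f_2\|_2.\]
Iterate this, use $\mathcal I(0)\leq1$, and let $\eta\to0$. We obtain
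\[E(m')\leq\max_{0\leq r\leq m'}\big\{E(r)-\tfrac12(\alpha(r)+\beta(r)-r)\big\}.\]

If $E(m)>0$, choose $m''<m$ with $E(m'')>0$, and let $m'$ maximise $E$ on $[0,m'']$. Every term on the right is then smaller than $E(m')$, a contradiction.
\end{proof}

The third lemma is an infinitesimal form of Theorem \ref{RW}. In it, $o(m)$ refers to $m\to0^+$.

\begin{lemma}\label{furst}
Let $u\neq w$, $u+w<1$, $\gamma>0$ and $\theta\in(0,1]$. Assume that
\begin{itemize}
\item[(a)] $H(Z_{u,w+m}\mid Z_{u,w})=dm+o(m)$ for some $d$;
\item[(b)] $\beta(m)\geq\gamma m-o(m)$;
\item[(c)] $H(X_{u+r}\mid Z_{u,w+m})\geq\theta r$ for all small $m$ and all $r\in[0,m]$.
\end{itemize}
Then $\pi(m)\geq\min\{\gamma+\theta,1\}m-o(m)$ and $d\geq\gamma+\min\{\gamma+\theta,1\}$.
\end{lemma}
\begin{proof}
By \eqref{counts} and Lemma \ref{geom}, $\gamma\leq d\leq2$. Given $\epsilon>0$, take $\eta$ from Theorem \ref{RW}. Fix a small $m<|u-w|$ and put $\Delta=\delta^m$.

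If $w>u$, Taylor's formula in $y_1$ gives $\tilde\phi=\Lambda(\tilde x_1)\tilde y_1+O(\delta^{w-u})$, where
\[\Lambda(\tilde x_1)=\delta^{-u}\big(\partial_2\phi(x_1,Y)-\partial_2\phi(X,Y)\big)\]
is bi-Lipschitz. If $u>w$, the same holds with the variables exchanged. So after a bi-Lipschitz change of one coordinate, $\tilde y$ lies within $O(\Delta)$ of the straight line with parameters $\tilde x$.

Trim, using a sufficiently fine finite set of scales $r\in[0,m]$, and condition on a value of $Z_{u,w}$. Round the points $\tilde y$ and the lines $\tilde x$ to $\Delta\Z^2$. By (a), the points form a $(\Delta,d,\Delta^{-\eta})$-set if $m$ is small enough. By (c), each point is incident to a $(\Delta,\theta,\Delta^{-\eta})$-set of $\delta^{-\alpha(m)+o(1)}$ lines. There are $\delta^{-\pi(m)-\alpha(m)+o(1)}$ lines in all. Theorem \ref{RW} gives
\[\pi(m)\geq(d_0-\epsilon)m,\qquad d_0=\min\{d,(d+\theta)/2,1\}.\]
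By \eqref{counts} and (b), it follows that $d\geq d_0+\gamma$. Thus either $d_0=1$, or $d_0=(d+\theta)/2$ and $d_0\geq\gamma+\theta$. Both claims follow.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}
It remains to prove Theorem \ref{discrete}. In this section $\phi(x_1,y_1)=\psi(y_1-x_1)$.

\subsection{A Furstenberg estimate for $C^2$ curves}

\begin{proposition}\label{curved}
Let $0<\epsilon<\theta<1$ and $0\leq w_0<w_1=1-u$. Suppose that
\[g(u+r)-g(u)\geq\theta r,\qquad h(w_0+r)-h(w_0)\geq\epsilon r,\qquad0\leq r\leq w_1-w_0.\]
Then
\[\pi(u,w_0;w_1-w_0)\geq(\theta-\epsilon)(w_1-w_0)-h(w_0)+\min_{w_0\leq w\leq w_1}\{h(w)+(1-\theta)(w_1-w)\}.\]
\end{proposition}
\begin{proof}
Put $\theta'=1-\theta+\epsilon$ and $k(z)=\max\{\epsilon z,\theta'z\}$. On $[w_0,w_1]$, define
\[\tilde h(w)=\min_{w_0\leq w'\leq w_1}\{h(w')+k(w-w')\},\qquad\Pi(w)=\pi(u,w;w_1-w).\]
Then $\tilde h\leq h$, the slopes of $\tilde h$ lie in $[\epsilon,\theta']$, and $\tilde h(w_0)=h(w_0)$. Since $\Pi(w_1)=0$, it suffices to show that the Lipschitz function
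\[\Phi(w)=\Pi(w)+\tilde h(w)+(\theta-\epsilon)w\]
satisfies $\Phi(w_0)\geq\Phi(w_1)$. Let $E=\{\tilde h=h\}$. We show that $\Phi'\leq0$ almost everywhere on $E$, and that $\Phi(a)\geq\Phi(b)$ for each component $(a,b)$ of $(w_0,w_1)\setminus E$. Note that $\Pi(w)-\Pi(w+m)\geq\pi(u,w;m)$ by \eqref{super}.

\textbf{Case 1: points of $E$.} At almost every $w\in E$ we have $h'(w)=\tilde h'(w)\in[\epsilon,\theta']$. By \eqref{gh}, Lemma \ref{furst} applies at almost every such $w$ with $\gamma=h'(w)$. It gives
\[-\Pi'(w)\geq\min\{\tilde h'(w)+\theta,1\}\geq\tilde h'(w)+\theta-\epsilon.\]

\textbf{Case 2: a component $(a,b)$.} Here $a\in E$. With $\ell=b-a$, it suffices to show
\begin{equation}\label{gap}
\pi(u,a;\ell)\geq\tilde h(b)-\tilde h(a)+(\theta-\epsilon)\ell.
\end{equation}
Since $k$ is subadditive, any minimiser $w'$ in the definition of $\tilde h(w)$ lies in $E$. So for each $w\in(a,b)$, either $\tilde h$ has slope $\theta'$ throughout $[a,w]$, or it has slope $\epsilon$ throughout $[w,b]$. Hence there is $c\in[a,b]$ such that the slope is $\theta'$ on $[a,c]$ and $\epsilon$ on $[c,b]$.

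Let $D(r)=g(u+r)-g(u)+h(a+r)-h(a)$. Let $v\in[0,\ell]$ be maximal such that $D(r)>r$ on $(0,v)$. Since $\theta+\theta'>1$, we have $v\geq c-a$. By \eqref{gh} and Lemma \ref{highlow}, $\pi(u,a;v)\geq v$. If $v=\ell$, this implies \eqref{gap}.

If $v<\ell$, then $v\geq D(v)$. Since $h(a+r)-h(a)\geq\epsilon r$ for $r\leq\ell$, \eqref{gh} lets us apply Lemma \ref{twoends} at $(u+v,a;\ell-v)$. Together with \eqref{super} and \eqref{gh}, this gives
\[\pi(u,a;\ell)\geq D(v)+g(u+\ell)-g(u+v)\geq\theta\ell+h(a+v)-h(a).\]
Finally, $h(a+v)\geq\tilde h(a+v)\geq\tilde h(b)-\epsilon\ell$, and \eqref{gap} follows.
\end{proof}

\subsection{Estimating the convolution}

\begin{proof}[Proof of Theorem \ref{discrete}]
Suppose that the estimate fails, for some exponent $\epsilon_0>0$, along a sequence $\delta\to0$. The trivial bound forces $A,B\lesssim\delta^{-2}$, so we may assume $A=\delta^{-k_A+o(1)}$ and $B=\delta^{-k_B+o(1)}$. Put
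\[\theta=\frac{t-s}{2}\in(0,1-s],\]
and fix $0<\epsilon<\min\{\theta,\epsilon_0/3\}$.

\textbf{Step 1: choosing the incidences.} For an interval $I$, let $S_I=\{z\in S:z_1\in I\}$. For dyadic $\rho\in[\delta,1]$, put
\[\mathcal E(\rho)=\sum_{|I|=\rho}\|\one_P\ast\one_{S_I}\|_2^2,\]
where the sum runs over dyadic intervals. Fix $\rho$ maximising $\rho^{-\epsilon}\mathcal E(\rho)$. We may assume $\rho=\delta^{v+o(1)}$. Then $\|\one_P\ast\one_S\|_2^2\lesssim\mathcal E(1)\leq\delta^{-\epsilon}\mathcal E(\rho)$.

Let $I(z)$ be the dyadic $\rho$-interval containing $z_1$. For some dyadic $N$, the set
\[\Omega=\{(x,z)\in P\times S:\one_P\ast\one_{S_{I(z)}}(x+z)\in[N,2N)\}\]
satisfies $\mathcal E(\rho)\leq\delta^{-o(1)}N|\Omega|$. On $\Omega$, the pair $(x+z,I(z))$ takes at most $|\Omega|/N$ values. Choose $(x,z)\in\Omega$ uniformly, form the incidence $(x,x+G(z_1))$, and apply Lemma \ref{regular}.

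The pair $(x,z)$ is equivalent to both $(Z_{1,0},Y_1)$ and $(Z_{0,1},X_1)$, while $(x+z,I(z))$ is equivalent to $(Z_{0,1},X_v)$. Therefore
\[|\Omega|\leq\delta^{-h(1)-o(1)}|P|,\qquad N\leq\delta^{-(g(1)-g(v))-o(1)}.\]
To reach a contradiction, it is enough to prove
\begin{equation}\label{goal}
h(1)+g(1)-g(v)\leq k_A+k_B+\tfrac{s+t}{2}+2\epsilon.
\end{equation}
The Katz--Tao conditions give, for all $u,w\in[0,1]$,
\begin{equation}\label{KT}
H(Z_{1,0}\mid Z_{u,0})\leq k_A+t(1-u),\qquad h(1)-h(w)\leq k_B+s(1-w).
\end{equation}

\textbf{Step 2: the two-ends condition.} We claim that
\begin{equation}\label{spread}
h(w)-h(v)\geq\epsilon(w-v),\qquad v<w\leq1.
\end{equation}
Let $\rho'\sim\delta^w$ be dyadic, and let $J,J'$ denote dyadic $\rho'$-intervals. After trimming, we are left with $\Omega'\subset\Omega$ such that $|\Omega'|\geq\delta^{o(1)}|\Omega|$. Put
\[P_J=\{x:(x,z)\in\Omega'\text{ for some }z\in S_J\}.\]
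Within a given $\rho$-interval $I$, each $x$ lies in $P_J$ for at most $n=\delta^{-(h(w)-h(v))-o(1)}$ intervals $J$. We have
\[\delta^{o(1)}N|\Omega|\leq\sum_I\Big\|\sum_{J\subset I}\one_{P_J}\ast\one_{S_J}\Big\|_2^2\leq\sum_I\sum_{J,J'\subset I}\|\one_{P_J}\ast\one_{S_{J'}}\|_2^2\leq n\,\mathcal E(\rho').\]
The first inequality is Cauchy--Schwarz over the values of $(x+z,I(z))$. The second follows from Plancherel's theorem and
\[\Big|\sum_J\widehat{\one_{P_J}}\widehat{\one_{S_J}}\Big|^2\leq\sum_J|\widehat{\one_{P_J}}|^2\sum_{J'}|\widehat{\one_{S_{J'}}}|^2.\]
The third uses $\one_{P_J}\leq\one_P$ in one factor of the square, and $\sum_{J\subset I}\one_{P_J}\leq n\one_P$ in the other. Since $\mathcal E(\rho')\leq(\rho'/\rho)^\epsilon\mathcal E(\rho)$, we obtain \eqref{spread}.

\textbf{Step 3: choosing the scales.} Let $w_0$ minimise $h(w)-\epsilon w$ on $[0,v]$. Then $h(w_0)\leq\epsilon$, and by \eqref{spread} $w_0$ is also a minimiser on $[0,1]$. Let $u$ minimise $g(u)-\theta u$ on $[v,1]$, so that $g(u)-g(v)\leq\theta(u-v)$. We claim that
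\begin{equation}\label{lower}
H(Z_{1,0}\mid Z_{u,0})\geq g(1)-g(u)+\Xi,
\end{equation}
where $\Xi=h(1)-k_B-su+\theta(1-u-w_0)-2\epsilon$.

If $u+w_0\geq1$, then $\Xi\leq0$ by \eqref{KT} at $w_0$, and \eqref{lower} follows from \eqref{gh}. Otherwise,
\begin{align*}
H(Z_{1,0}\mid Z_{u,0})&\geq H(Z_{1,0}:Z_{0,1}\mid Z_{u,w_0})+H(Z_{1,0}\mid Z_{0,1},Z_{u,w_0})\\
&\geq\pi(u,w_0;1-u-w_0)+g(1)-g(u).
\end{align*}
Since $1-\theta\geq s$, \eqref{KT} gives $h(w)+(1-\theta)(1-u-w)\geq h(1)-k_B-su$ for $w\leq1-u$. So Proposition \ref{curved} yields $\pi(u,w_0;1-u-w_0)\geq\Xi$. This proves \eqref{lower}.

Combining \eqref{lower} with \eqref{KT}, we get
\[h(1)+g(1)-g(v)\leq k_A+k_B+(t-\theta)+(s+2\theta-t)u+\theta(w_0-v)+2\epsilon.\]
As $s+2\theta=t$ and $w_0\leq v$, this implies \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec4}
By H\"older's inequality and the bound $|\hat\sigma|\lesssim1$, it suffices to treat $p\in[4,6]$. Write
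\[p=2+2/\kappa,\qquad\kappa\in[\tfrac12,1].\]
Let $\nu$ be the projection of $\sigma$ to the first axis, so that $\nu(I)\lesssim|I|^s$. We may assume that $\nu$ lives on one dyadic interval $I_0\subset[-1,1]$ of length one. For dyadic $I\subset I_0$, put
\[f_I(z)=\int_Ie^{i(z_1\psi(\xi)+z_2\xi)}\,d\nu(\xi),\qquad f=f_{I_0}.\]
Suppose that the theorem fails. Then for some $\epsilon_0>0$ and arbitrarily large $R$,
\begin{equation}\label{contra}
\int_{B(R)}|f|^p\geq R^{1-s+\max\{0,1-s/\kappa\}+\epsilon_0}.
\end{equation}
After rounding $R$ up and decreasing $\epsilon_0$, we may take a sequence $R=K^{2n}$ with $n\to\infty$. Here $K$ is a power of two, as large as we like in terms of $n$. Put $D=K^{1/n}$ and $\delta=1/R$. Note that $K=R^{o(1)}$.

\subsection{A random walk on wave packets}
Let $\xi_I$ be the left endpoint of $I$, and set
\[|z|_I=\max\big\{|I|^2|z_1|,\ |I|\,|z_2+\psi'(\xi_I)z_1|\big\}.\]
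If $J\subset I$, then $|z|_J\lesssim(|J|/|I|)|z|_I$.

A \emph{packet} of level $k\in\{0,\dots,n\}$ is a pair $P=(I,c)$, where $|I|=K^{-k}$ and the centre $c\in\R^2$ satisfies
\[c_1\in|I|^{-2}\Z,\qquad c_2+\psi'(\xi_I)c_1\in|I|^{-1}\Z.\]
We call $c_1$ the \emph{time} of $P$. Its \emph{amplitude} and \emph{mass} are
\[a(P)=\sup_{|z-c|_I\leq D}|f_I(z)|,\qquad\m(P)=|I|^{-1}a(P)^2.\]
For $N$ a power of two, an \emph{$N$-row} is a set of packets $(I,c^j)$ with $c^j=c^0+(0,j/|I|)$, $0\leq j<N$. We need the following standard form of local orthogonality.

\begin{lemma}\label{orth}
For an $N$-row and any family $\mathcal J$ of dyadic subintervals of $I$ of length $|I|/N$,
\[\sum_j\sup_{|z-c^j|_I\leq D}\Big|\sum_{J\in\mathcal J}f_J(z)\Big|^2\lesssim D^3N\sum_{J\in\mathcal J}\Big(\sup_{|z-c^0|_I\leq D^{1/2}(N+D)}|f_J(z)|^2+R^{-20}\Big).\]
\end{lemma}
\begin{proof}
Change variables so that $c^0=0$ and $|\cdot|_I$ is the maximum norm. After we remove a common unimodular factor, the spectra of the $f_J$ lie in a fixed ball and in disjoint strips of width $1/N$ in the second frequency variable.

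Let $W(z)=\chi(z_1/D,z_2/(N+D))$, where $\chi$ is a Schwartz function with compact spectrum and $|\chi|\geq1$ on $[-1,1]^2$. Each unit square contains $O(D)$ of the points at which the suprema on the left are attained. Since $W\sum_Jf_J$ has bounded spectrum, the left side is $\lesssim D\|W\sum_Jf_J\|_2^2$. The spectra of the $Wf_J$ have bounded overlap, so this is $\lesssim D\sum_J\|Wf_J\|_2^2$. Now use $\|W\|_2^2\lesssim D^2N$, the rapid decay of $\chi$, and $|f_J|\lesssim1$.
\end{proof}

Take all the subintervals and use $|f_J|\leq\nu(J)$. We see that an $N$-row of \emph{width} $\ell=N/|I|\leq R^2$ satisfies
\begin{equation}\label{rowmass}
\sum_j\m(I,c^j)\lesssim D^3\ell^{1-s}\nu(I)+R^{-10}.
\end{equation}

Partition the packets of each level $k<n$ into $K$-rows. A row with interval $I$ and first centre $c^0$ has $K$ \emph{successors} $(J,c')$, one for each $J\subset I$ of length $|I|/K$. The centre $c'$ is defined by rounding $c_1^0$ down to $|J|^{-2}\Z$, and $c_2^0+\psi'(\xi_J)c_1^0$ down to $|J|^{-1}\Z$. Thus $|c^0-c'|_J\leq1$. The time of a successor depends only on the time of the row, and distinct rows with the same time have no common successor. For $N=K$, the supremum on the right of Lemma \ref{orth} is at most $a(J,c')^2$.

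For each row, sort the successors of amplitude at least $R^{-3}$ into $O(\log R)$ classes, by the dyadic size of their amplitude. Let $P=(I,c)$ be a packet of the row with $a(P)\geq R^{-2}$. By the triangle inequality, we can choose a class $\mathcal C(P)$ with
\begin{equation}\label{class}
\sup_{|z-c|_I\leq D}\Big|\sum_{(J,c')\in\mathcal C(P)}f_J(z)\Big|\gtrsim\frac{a(P)}{\log R}.
\end{equation}
From $P$, the walk moves to a uniformly chosen $P'\in\mathcal C(P)$. Write $\mathsf p(P,P')$ for the transition probability. For $P'\in\mathcal C(P)$, \eqref{class} gives
\begin{equation}\label{onestep}
K^{-1}\leq\mathsf p(P,P')\leq D^4a(P')/a(P).
\end{equation}
Next, square \eqref{class} and sum over the packets of a row which choose a given class. Lemma \ref{orth} then shows that, for every time $T$ and every $P'$,
\[\sum_{P\text{ of time }T}\m(P)\mathsf p(P,P')\leq D^4\m(P').\]

By \eqref{onestep}, a walk starting with amplitude at least $R^{-1}$ never falls below amplitude $R^{-2}$. So it is defined up to level $n$. A path is specified by its first packet and its last interval. Iterating the two bounds, and using $D^{4n}=K^4$, we find that the transition probabilities from any level $k$ to any level $l\geq k$ satisfy
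\begin{equation}\label{walk}
\mathsf p(P,P')\leq K^4\frac{a(P')}{a(P)},\qquad\sum_{P\text{ of time }T}\m(P)\mathsf p(P,P')\leq K^4\m(P').
\end{equation}

\subsection{Entropy of the walk}
By pigeonholing, there is a set $E$ of packets of level $0$, with centres in $B(CR)$ and comparable amplitudes of size at least $R^{-1}$, such that
\[\int_{B(R)}|f|^p\lesssim\log R\sum_{P\in E}a(P)^p.\]
Start the walk $P_k=(I_k,c^{(k)})$ uniformly on $E$, and denote its law by $\mathbb P_0$. With $\phi(x_1,y_1)=x_1y_1$, define a random incidence by
\[y=c^{(0)}/R,\qquad x_1=-\psi'(\xi_{I_n}),\qquad x_2=y_2-x_1y_1.\]

Condition on the most likely dyadic sizes of $a(P_0),\dots,a(P_n)$, and then apply Lemma \ref{regular}. Altogether we have conditioned on an event $\mathcal G$ with $\mathbb P_0(\mathcal G)=R^{-o(1)}$. By \eqref{onestep}, $\log_R\m(P_k)+k/n$ is bounded and non-decreasing in $k$. By Helly's selection theorem, we may therefore assume that on $\mathcal G$,
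\[\m(P_{\lfloor nb\rfloor})=R^{\m(b)+o(1)},\qquad b\in[0,1],\]
for a bounded function $\m(b)$.

For $0\leq2u\leq b\leq1$, put $Q(u,b)=Z_{u,1-b}$. This variable records $\xi_{I_n}$ with precision $R^{-u}$, together with an $R^b\times R^{b-u}$ rectangle in the corresponding direction which contains $c^{(0)}$. By induction, $|c^{(0)}-c^{(k)}|_{I_k}\lesssim1$. So for $k=\lfloor nb\rfloor$, the packet $P_k$ is equivalent to $Q(b/2,b)$, its interval to $X_{b/2}$, and its time to $Y_{1-b}$. Define
\begin{align*}
M(b)&=\m(b)+H(Q(b/2,b)),\\
\Psi(u,b)&=M(b)-H(Q(u,b))-(b-u)+\kappa b,\\
\Psi^*(b)&=\sup\{\Psi(u,b'):0\leq2u\leq b'\leq b\}.
\end{align*}
Thus $M(b)$ measures the total mass of the visited packets of length $R^b$, and $\Psi(u,b)-\kappa b$ measures their mass per unit width in one rectangle.

\begin{lemma}\label{axioms}
The following inequalities hold.
\begin{itemize}
\item[(i)] $H(Y_{1-b}\mid Q(u,b'))\geq M(b)-M(b')$ whenever $b\leq b'$ and $2u\leq b'$.
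\item[(ii)] $g(u')-g(u)\geq\kappa(u'-u)+\frac12\big(\Psi(u,2u)-\Psi(u',2u')\big)$ for $u\leq u'\leq\frac12$.
\item[(iii)] $\Psi(u,b)\leq(\kappa-s)b$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $\eta>0$, and let $V$ be a variable equivalent to a label. Call a value of $V$ \emph{light} if its $\mathbb P_0$-probability is at most $R^{-H(V)+\eta}$. There are at most $R^{H(V)-\eta}$ other values. By regularity, the event $\mathcal G_V=\mathcal G\cap\{V\text{ is light}\}$ still has $\mathbb P_0$-probability $R^{-o(1)}$.

(i) Let $k=\lfloor nb\rfloor$, $l=\lfloor nb'\rfloor$ and $V=P_k$. By the second bound in \eqref{walk}, for all $T$ and $P'$,
\[\mathbb P_0\big(\mathcal G_V,\ P_k\text{ has time }T,\ P_l=P'\big)\leq R^{-H(V)+\eta-\m(b)+\m(b')+o(1)}.\]
Sum over the pairs $(T,P')$ occurring on $\mathcal G$, and let $\eta\to0$. This gives
\[H(Y_{1-b},Q(b'/2,b'))\geq M(b)-\m(b'),\]
which is (i) for $u=b'/2$. The general case follows because $Q(b'/2,b')$ determines $Q(u,b')$.

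(ii) Let $k=\lfloor2nu\rfloor$, $l=\lfloor2nu'\rfloor$ and $V=(P_0,I_k)$. The value of $V$ specifies $P_0,\dots,P_k$. By the first bound in \eqref{walk}, each value of $(P_0,I_l)$ occurring on $\mathcal G_V$ has $\mathbb P_0$-probability at most $R^{-H(V)+\eta+o(1)}a(P_l)/a(P_k)$. Summing as before,
\[g(u')-g(u)\geq\lim\log_R\big(a(P_k)/a(P_l)\big).\]
It remains to note that $\log_Ra(P_k)\to\frac12\Psi(u,2u)-\kappa u$, and similarly for $P_l$.

(iii) Consider the packets of level $\lfloor nb\rfloor$ that are compatible, on $\mathcal G$, with one value of $Q(u,b)$. For some value, their total mass is at least $R^{M(b)-H(Q(u,b))-o(1)}$. Their intervals $I$ lie in a common interval of length $R^{-u+o(1)}$. For each $I$, they are covered by $R^{o(1)}$ rows of width $R^{b-u+o(1)}$. Summing \eqref{rowmass} over $I$ gives
\[M(b)-H(Q(u,b))\leq(1-s)(b-u)-su,\]
which is (iii).
\end{proof}

Parts (i) and (ii) give a lower bound for the number of directions leaving a rectangle.

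\begin{lemma}\label{directions}
Let $2u\leq b$ and $r\geq0$. Put $r_0=\min\{r,b-2u\}$, and assume that $b':=b+2r-r_0\leq1$. Then
\[H(X_{u+r}\mid Q(u,b))\geq\kappa r+\Psi(u,b)-\tfrac12\Psi(u+r_0,b+r_0)-\tfrac12\Psi(u+r,b').\]
\end{lemma}
\begin{proof}
Write $Q=Q(u,b)$ and $Q'=Q(u+r_0,b+r_0)$. By Lemma \ref{geom}, $(Q,X_{u+r_0})$ and $(Q',Y_{1-b})$ are equivalent. So Lemma \ref{axioms}(i) gives
\begin{align*}
H(X_{u+r_0}\mid Q)&\geq H(Q')-H(Q)+M(b)-M(b+r_0)\\
&=\kappa r_0+\Psi(u,b)-\Psi(u+r_0,b+r_0).
\end{align*}
This is the claim if $r=r_0$. Otherwise $b+r_0=2(u+r_0)$ and $b'=2(u+r)$. By \eqref{gh},
\[H(X_{u+r}\mid Q)\geq H(X_{u+r_0}\mid Q)+g(u+r)-g(u+r_0),\]
and we conclude with Lemma \ref{axioms}(ii).
\end{proof}

\subsection{A monotone quantity}

\begin{proposition}\label{monotone}
The function $\kappa M+\Psi^*$ is non-decreasing on $[0,1]$.
\end{proposition}
\begin{proof}
The left side of Lemma \ref{axioms}(i) is at most $b'-b$, so $M(b)+b$ is non-decreasing. So is $\Psi^*$. It therefore suffices to show that $\kappa M'+(\Psi^*)'\geq0$ almost everywhere.

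Fix $b_1\in(0,1)$ at which $M$ and $\Psi^*$ are differentiable and $M'$ is approximately continuous. Put
\[\gamma=-M'(b_1)\leq1,\qquad\lambda=(\Psi^*)'(b_1)\geq0,\]
and suppose for contradiction that $\lambda<\kappa\gamma$. Then $\gamma>0$ and $\lambda<\kappa$.

\textbf{Step 1: the supremum $\Psi^*(b_1)$ is attained at scale $b_1$.} This step is a combinatorial counterpart of the Hal\'asz--Montgomery large values argument. Let $2u\leq b<b_1$ and $r=\min\{b_1-b,b_1/2-u\}$, so that $b'=b_1$ in Lemma \ref{directions}. Since $\gamma>0$, Lemma \ref{axioms}(i) verifies the hypothesis of Lemma \ref{twoends} at $(u,1-b_1;r)$. Also, $Q(u,b)$ determines $Z_{u,1-b_1+r}$. Hence, by \eqref{counts},
\[H(Q(u+r,b_1)\mid Q(u,b_1))\geq2\alpha(u,1-b_1;r)\geq2H(X_{u+r}\mid Q(u,b)).\]
The left side equals $r+\Psi(u,b_1)-\Psi(u+r,b_1)$. By Lemma \ref{directions}, the right side is at least $2\kappa r+2\Psi(u,b)-\Psi^*(b_1)-\Psi(u+r,b_1)$. As $2\kappa\geq1$, we obtain
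\[2\Psi(u,b)\leq\Psi(u,b_1)+\Psi^*(b_1).\]
This holds trivially for $b=b_1$ as well. Take the supremum over $(u,b)$, and recall that $\Psi(\cdot,b_1)$ is continuous. We find $u\leq b_1/2$ with $\Psi(u,b_1)=\Psi^*(b_1)$. Fix this $u$.

\textbf{Step 2: growth beyond $b_1$.} Apply Lemma \ref{directions} at $(u,b_1)$, and bound the last two values of $\Psi$ by $\Psi^*$. This gives
\[H(X_{u+r}\mid Q(u,b_1))\geq(\kappa-\lambda)r-o(r).\]
Fix $0<\theta<\kappa-\lambda$ and $0<\gamma'<\gamma$. For $b\geq b_1$, the variable $Q(u,b_1)$ determines $Q(u,b)$. Hence $H(X_{u+r}\mid Q(u,b))\geq\theta r$ for all small $r$, uniformly in $b\geq b_1$. This is hypothesis (c) of Lemma \ref{furst} at $(u,1-b)$, for every $b>b_1$.

Hypothesis (a) holds for almost every $b$. If $b>b_1$ and $-M'(b)\geq\gamma'$, then hypothesis (b) holds with $\gamma'$, by Lemma \ref{axioms}(i). So for almost every such $b$,
\[-\partial_bH(Q(u,b))\geq\gamma'+\min\{\gamma'+\theta,1\}.\]
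These $b$ have right density one at $b_1$, and $b\mapsto H(Q(u,b))$ is Lipschitz. By Step 1 it follows that
\[\lambda\geq\liminf_{r\to0^+}\frac{\Psi(u,b_1+r)-\Psi(u,b_1)}{r}\geq-\gamma+\gamma'+\min\{\gamma'+\theta,1\}-1+\kappa.\]
Letting $\gamma'\to\gamma$ and $\theta\to\kappa-\lambda$, we get $\lambda\geq\min\{\gamma+2\kappa-1-\lambda,\kappa\}$. Since $\lambda<\kappa$, this means
\[2\lambda\geq\gamma+2\kappa-1=2\kappa\gamma+(2\kappa-1)(1-\gamma)\geq2\kappa\gamma,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Since $P_0$ is uniform on $E$ under $\mathbb P_0$, we have $|E|=R^{H(Q(0,0))+o(1)}$. Also $\Psi^*(0)=\m(0)$. Therefore
\begin{align*}
\limsup\log_R\int_{B(R)}|f|^p&\leq H(Q(0,0))+(1+1/\kappa)\m(0)\\
&=M(0)+\Psi^*(0)/\kappa\leq M(1)+\Psi^*(1)/\kappa.
\end{align*}
Lemma \ref{axioms}(iii) gives $\Psi^*(1)\leq\max\{0,\kappa-s\}$. Since $H(Q(0,1))=0$, the same inequality at $(u,b)=(0,1)$ gives $M(1)\leq1-s$. This contradicts \eqref{contra}.
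\end{proof}

\appendix
\section{A curve with a better exponent}\label{app}

\begin{proof}[Proof of Proposition \ref{random}]
Let $\varphi$ be smooth, supported in $[-1,1]$, and equal to one on $[-\frac12,\frac12]$. Let $\varepsilon_{jl}$ be independent and uniform on $[-1,1]$. For a small constant $c>0$, the function
\[\psi(\xi)=\xi^2+c\sum_{j\geq0}\sum_{l\in\Z}\varepsilon_{jl}8^{-j}\varphi(2^j\xi-l)\]
is $C^2$ with $1\leq\psi''\leq3$. Put $\eta=s/1000$ and $k=3001$, so that $k\eta=3s+\eta$. For dyadic $R$, let $n=\lceil R^\eta\rceil$. Call $A\subset[-1,1]$ \emph{sparse} if it is $R^{-0.003}$-separated and $|A|\leq n$. Call $A$ \emph{free} if
\[\Big|\sum_{i=1}^kG(\xi_i)-\sum_{i=1}^kG(\xi_i')\Big|\leq1/R,\qquad\xi_i,\xi_i'\in A,\]
holds only when $(\xi_i')$ is a permutation of $(\xi_i)$.

\textbf{Step 1: sparse sets have large free subsets.} Suppose that a sparse set $A$ has a maximal free subset $A_0$ with $|A_0|=m<|A|/4$. Choose $3m$ further points $\xi\in A$. For each of them, a non-zero integer multiple of $G(\xi)$ is within $1/R$ of a signed sum of at most $2k$ points of $G(A_0)$. Round all the points to $R^{-1}\Z$. The relations then hold with error $O(1/R)$.

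There are $O(R)^m$ choices for $A_0$ and $O(n^{2k})$ choices for each relation. The first coordinate of a relation leaves $O(1)$ choices for its point $\xi$. Fix $j$ with $2^{-j}$ a small multiple of $R^{-0.003}$. For each $\xi$, some bump of generation $j$ equals one at $\xi$ and vanishes at the other chosen points. Conditioning on all other coefficients, we see that the $3m$ relations hold with probability at most $O(R^{-0.991})^{3m}$. So the probability that such a set $A$ exists is at most
\[\sum_{m\geq1}\big(CRn^{6k}R^{-2.973}\big)^m\lesssim R^{-0.1}.\]

By the Borel--Cantelli lemma, we can fix $\psi$ such that no such $A$ exists for large $R$. Every sparse set $A$ is then a disjoint union of $O(\log R)$ free sets. By orthogonality,
\begin{equation}\label{sparse}
\int_{B(R)}\Big|\frac1n\sum_{\xi\in A}e^{-iz\cdot G(\xi)}\Big|^{2k}dz\lesssim(\log R)^{2k}R^2n^{-k}\lesssim R^{2-3s-\eta/2}.
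\end{equation}

\textbf{Step 2: sampling.} Adding arc length to $\sigma$ only increases $\En_\omega(\mu\ast\sigma)$. So we may assume that $\sigma$ is an $(s,O(1))$-Frostman probability measure. The first coordinates of $n$ independent samples from $\sigma$ are distinct and form a sparse set, except with probability $O(n^2R^{-0.003s})=O(R^{-\eta})$.

Averaging \eqref{sparse} over the samples gives $|\hat\sigma|\leq F+O(R^{-\eta})$, where $\int_{B(R)}F^{2k}\lesssim R^{2-3s-\eta/2}$. Put $\eta'=\eta/(8k)$. By Chebyshev's inequality, $|\hat\sigma|\lesssim R^{-\eta'}$ on $B(R)$ outside a set of measure $O(R^{2-3s-\eta'})$.

If $\En_{3s}(\mu)\leq1$, then $|\hat\mu|\lesssim1$ and $\int_{B(R)}|\hat\mu|^2\lesssim R^{2-3s}$. Hence $\int_{B(R)}|\hat\mu\hat\sigma|^2\lesssim R^{2-3s-\eta'}$, and \eqref{riesz} gives $\ff_\psi(s,3s)\geq3s+\eta'$.
\end{proof}

\end{document}
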